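# Random permutations in primitive groups: the Diaconis–Fulman–Guralnick conjecture, and an exponential bound without the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Diaconis, Fulman and Guralnick that a random element of $S_n$ lies in a primitive group other than $A_n$ or $S_n$ with probability $O(1/n)$, and we find the main term. We also prove, without the classification of finite simple groups, that two random permutations lie in a common transitive group other than $A_n$ or $S_n$ with probability at most $e^{-cn}$. This is optimal up to the value of $c$.

## 1. Introduction

Call a subgroup of $S_n$ *proper primitive* if it is primitive and does not contain $A_n$. Let $P_r(n)$ be the probability that $r$ independent uniform elements of $S_n$ lie in a common proper primitive group.

### One permutation

Bovey [3] proved $P_1(n)\le n^{-1/2+o(1)}$. Using the classification of finite simple groups (CFSG), Diaconis, Fulman and Guralnick [4, §7] obtained $n^{-2/3+o(1)}$ and conjectured that $P_1(n)=O(1/n)$. The best previous bound is $n^{-1+o(1)}$, due to Eberhard, Ford and Koukoulopoulos [8, Theorem 1.3]. It also uses CFSG, as does our first theorem.

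Let $\kappa(n)$ be the total weight of the rows below whose condition $n$ satisfies. Here $p$ is a prime, $q$ is a prime power and $d\ge2$.

| Cycle type | Condition | Weight |
|---|---|---|
| $(n)$ | $n$ is prime, or $n=(q^d-1)/(q-1)$ | $1$ |
| $(n-1,1)$ | $n$ is a prime power, or $n-1$ is prime | $1$ |
| $(n-2,1,1)$ | $n-1$ is a prime power | $1/2$ |
| $(n-p,p)$ | $n=p^d$ | $1/p$ |
| $(n-4,4)$ | $n=2^d$ | $1/4$ |

**Theorem 1.** *We have*
$$P_1(n)=\frac{\kappa(n)}n+O\big(n^{-5/4+o(1)}\big).$$
*In particular $P_1(n)\le(13/4+o(1))/n$, so the conjecture holds.*

### Two permutations

Dixon [5] proved that two random permutations generate $A_n$ or $S_n$ with probability tending to $1$. The difficult part of the error term comes from primitive groups. Babai [2] proved $P_2(n)\le n^{\sqrt n}/n!$ using CFSG, and asked for an elementary proof of the resulting estimate.

Without CFSG, the probability of generating a proper primitive group was bounded by $n^{-1+o(1)}$ by Bovey [3], and by $n^{-2+o(1)}$ by Eberhard and Virchow [9]. The best previous bound is Eberhard's $\exp(-c\sqrt{n\log n})$ [7]. We reach the exponential scale.

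**Theorem 2 (without CFSG).** *There is $c>0$ such that, for all large $n$, two independent uniform elements of $S_n$ lie in a common transitive subgroup not containing $A_n$ with probability at most $e^{-cn}$. In particular $P_2(n)\le e^{-cn}$.*

For even $n$ the transitive subgroup $S_{n/2}\wr S_2$ has index less than $2^n$, so the first assertion is optimal up to $c$. For $P_2(n)$ alone Babai's bound is stronger. What is new in Theorem 2 is its independence from CFSG.

### Method

For Theorem 1 we start from an idea of Niemeyer and Praeger [14]. They bound the proportion of solutions of $g^m=1$ by examining a few specified points. The cycle through such a point has few possible lengths, because $m$ has few divisors. Permutations with a cycle of length close to $n$ are treated separately.

We use this idea directly, after showing that $n^{o(1)}$ equations $g^m=1$ account for essentially all elements of proper primitive groups.

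For Theorem 2 we specify $O(\log n)$ points and follow them simultaneously. The cycle through a point is analogous to the component through a tuple in a Schreier graph. The short list of divisors is analogous to a small orbit of a pointwise stabiliser.

### Conventions

Throughout, $n$ is large, $\Omega=[n]=\{1,\dots,n\}$, and $\Omega^{(k)}$ is the set of $k$-tuples of distinct points.

In a random permutation, the expected number of ordered $j$-tuples of distinct cycles with lengths $\ell_1,\dots,\ell_j$ is at most $1/(\ell_1\cdots\ell_j)$. Hence
$$\mathbb P(\pi\text{ has at least }j\text{ cycles})\le(1+\log n)^j/j!.\tag{1}$$

For $b,s\ge2$, the number of partitions of a set of size $bs$ into $b$ blocks of size $s$ is at least
$$(b!)^{s-1}\ge2^{bs/4}.\tag{2}$$

## 2. Proof of Theorem 1

Put $h=n^{1/4}$, and call a cycle *long* if its length exceeds $n-h$. Write $\tau(m)$ for the number of divisors of $m$. We use the following form of the argument of [14].

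**Lemma 2.1.** *The probability that $\pi^m=1$ and $\pi$ has no long cycle is at most $\tau(m)^2/(nh)$.*

*Proof.* The length $\ell$ of the cycle through $1$ is uniform on $[n]$. Given this cycle, with $\ell\le n-h$, the length of the cycle through the least remaining point is uniform on $[n-\ell]$. Both lengths must divide $m$. ∎

We use three published results.

**(F1)** (O'Nan–Scott; see [6, Chapter 4].) A primitive group of degree $n$ is almost simple, or lies in one of:

- $\mathrm{AGL}_d(p)$, with $n=p^d$ (affine type);
- $S_m\wr S_r$ acting on $[m]^r$, with $m\ge5$ and $r\ge2$ (product type);
- $T^r.(\mathrm{Out}\,T\times S_r)$, with $T$ nonabelian simple and $n=|T|^{r-1}$ (diagonal type).

**(F2)** If a simple group $T$ of Lie type in characteristic $p$ has a proper subgroup of index $N$, then $|\mathrm{Out}\,T|=O(\log N)$, and $T$ is a section of some $\mathrm{GL}_e(p)$ with $p^e\le N^{O(1)}$. This follows from the standard representations and the tables of outer automorphisms and minimal degrees in [12, Chapter 5]. We count the Tits group as sporadic.

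**(F3)** ([11, Theorem 1.3].) Suppose a primitive group of sufficiently large degree $n$ has an element of order at least $n/4$. Then it is of affine or product type, or has a simple alternating socle, or lies in $\mathrm{P\Gamma L}_d(q)$ acting on points (or, dually, hyperplanes).

Call $\pi$ *tame* if it has at most $10\log n$ cycles. By (1), it fails to be tame with probability $O(n^{-10})$.

Call $\pi$ *split* if it has the cycle type of some $g_1\times g_2$ acting on $[\alpha]\times[\beta]$, where $n=\alpha\beta$, $\alpha\mid\beta$ and $\alpha\ge n^{1/3}$.

**Lemma 2.2.** *The probability that $\pi$ is tame and split is at most $n^{-4/3+o(1)}$.*

*Proof.* Fix one of the $n^{o(1)}$ choices of $\alpha$. Let $g_1$ and $g_2$ have cycle lengths $a_1,\dots,a_u$ and $b_1,\dots,b_v$. Tameness gives $u,v\le10\log n$.

The pair $(i,j)$ contributes $\gcd(a_i,b_j)$ cycles of length $\operatorname{lcm}(a_i,b_j)$. The product of these lengths is at least $a_ib_j$. By Cauchy's formula, the resulting cycle type has probability at most
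$$\Big(\prod a_i\Big)^{-v}\Big(\prod b_j\Big)^{-u}.$$

Separating a largest part and the parts equal to $1$, we see that the sum of $(\prod a_i)^{-2}$ over partitions of $\alpha$ with at most $10\log n$ parts is at most
$$\Big(\frac{10\log n}{\alpha}\Big)^2(10\log n)\prod_{j\ge2}(1-j^{-2})^{-1}=O(\alpha^{-2}\log^3n).$$
So the terms with $u,v\ge2$ contribute $O(n^{-2}\log^6n)$.

The terms with $u=1$ and $v\ge2$ contribute at most
$$\sum_{v\ge2}\alpha^{-v}\,\frac v\beta\,(1+\log n)^{v-1}=O(n^{-4/3}\log n).$$
The same bound holds for $v=1$ and $u\ge2$. If $u=v=1$, there are $\alpha$ cycles, so $\pi$ is not tame. ∎

**Lemma 2.3.** *Let $\pi$ be tame and not split.*

*(a) If $\pi\in S_m\wr S_r$ as in (F1), then $m\le30\log n$ and $\pi$ has no long cycle.*

*(b) If $\pi$ lies in a proper primitive group with socle $A_m$, then $m=O(\log n)$.*

*Proof.* (a) Elements of $S_m^r$ are split, with $\alpha=m^{\lfloor r/2\rfloor}$. So $\pi$ permutes some $s\ge2$ coordinates cyclically. Let $\theta$ be the induced permutation of $[m]^s$. After relabelling each coordinate, $\theta^s=(g,\dots,g)$ for some $g\in S_m$.

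On $[m]^2$ the group $\langle g\rangle$ has at least $m$ orbits, each of size at most $m^2/4$. Pairing coordinates, we see that $\theta$ has at least $m^{\lfloor s/2\rfloor}/s\ge m/3$ cycles, each of density at most $s4^{-\lfloor s/2\rfloor}\le3/4$. Both bounds pass to $\pi$.

(b) We may assume that $m$ is large. If a point stabiliser is transitive on $[m]$, then $n\ge2^{m/4-1}$. This follows from (2) if the stabiliser is imprimitive. Otherwise it follows from Bochert's theorem that a proper primitive subgroup of $S_m$ has index at least $\lfloor(m+1)/2\rfloor!$ [6, §3.3].

In the remaining case the action is on $j$-subsets, with $2\le j\le m/2$. By the Livingstone–Wagner theorem [13], a subgroup of $S_m$ has at least as many orbits on $j$-subsets as on $2$-subsets. An element with $u$ cycles has at least $(m-u)/2+\binom u2\ge(m-1)/2$ orbits on $2$-subsets. Tameness now gives $m\le20\log n+1$. ∎

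**Lemma 2.4.** *There is a set $\mathcal M_n$ of $n^{o(1)}$ positive integers, each at most $n^{O(1)}$, with the following property. If $\pi$ is tame, not split, and lies in a proper primitive group $G$, then its order divides a member of $\mathcal M_n$.*

*Proof.* Let $A$ be a large constant, and let $E=\operatorname{lcm}(1,\dots,\lfloor A\log_2n\rfloor)=n^{O(1)}$. Let $\mathcal M_n$ consist of the numbers
$$pE^2\prod_i(p^{e_i}-1),$$
where $p$ is a prime dividing $n(n-1)$ and $(e_i)$ is a partition of an integer $e$ with $p^e\le n^A$. There are $O(\log n)$ such primes and $\exp(O(\sqrt{\log n}))$ such partitions, so the size bounds hold.

By the Jordan decomposition, if $p^e\le n^A$ then each element of $\mathrm{GL}_e(p)$ has order dividing $pE\prod(p^{e_i}-1)$ for some partition of $e$. So it suffices to show that either $\pi^{E^2}=1$, or $\pi^E$ lies in a section of such a group $\mathrm{GL}_e(p)$ with $p\mid n(n-1)$.

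In affine type, $G\le\mathrm{GL}_{d+1}(p)$ and $p\mid n$. In product type, and for alternating socle, Lemma 2.3 gives $\pi^{E^2}=1$. Almost simple groups with sporadic socle have bounded degree.

In diagonal type, $r$ and $|\mathrm{Out}\,T|$ are $O(\log n)$, so $\pi^E\in T^r$. If $T$ is alternating or sporadic, its exponent divides $E$. Otherwise its characteristic $p$ divides $n$, and by (F2) $T^r$ is a section of $\mathrm{GL}_e(p)$ with $p^e\le|T|^{O(r)}=n^{O(1)}$.

Finally let $G$ be almost simple, with socle $T$ of Lie type in characteristic $p$. By (F2) we need only check that $p\mid n(n-1)$. Let $H$ be a point stabiliser, and suppose $p\nmid n$. Then $H\cap T$ contains a Sylow $p$-subgroup of $T$. By Tits' lemma it lies in a proper parabolic subgroup, so $R=O_p(H\cap T)\ne1$. Maximality gives $H=N_G(R)$. Thus $R=O_p(N_T(R))$, and by the Borel–Tits theorem $H\cap T=N_T(R)$ is parabolic. (For both results see [10, §§2.6, 3.1].) Its index $n$ is therefore $1$ modulo $p$. ∎

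**Lemma 2.5.** *If $\pi$ is tame, not split, has a long cycle $C$, and lies in a proper primitive group, then its cycle type is in a row of the table whose condition $n$ satisfies. Conversely, every such cycle type occurs in a proper primitive group.*

*Proof.* Apply (F3). Lemma 2.3(a) excludes product type. For socle $A_m$, Lemma 2.3(b) and Landau's bound $\exp(O(\sqrt{m\log m}))$ on element orders in $S_m$ show that $\pi$ has order $n^{o(1)}$, which is impossible.

The affine and projective cases remain. We use two observations.

- A $\pi$-invariant set of size at most $n/2$ misses $C$, so has size less than $h$.
- A reducible linear map has a proper invariant subspace of at least half the dimension, since every matrix is similar to its transpose.

*Affine case.* Let $B$ be the linear part of $\pi$. Write $\mathbb F_p^d=V_0\oplus V_1$, with $B-1$ nilpotent on $V_0$ and invertible on $V_1$. After conjugating by a translation, $\pi=\pi_0\times B_1$, where $B_1$ is linear and $\pi_0$ is affine of $p$-power order.

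We claim that $\pi_0$ is transitive on $V_0$. If $V_1=0$, this holds because $|C|$ is a power of $p$ exceeding $n/2$. Otherwise the invariant set $V_0\times\{0\}$ has size less than $h$, so $|V_1|>h$. Then $C$ meets every set $\{v\}\times V_1$, and the claim follows.

Put $e=\dim V_0$. The map $\pi_0$ is a unipotent element of $\mathrm{GL}_{e+1}(p)$ of order $p^e$. So $e=0$ or $p^{e-1}\le e$, and hence $|V_0|\in\{1,p,4\}$. If $V_1=0$, then $n$ is prime and the type is $(n)$.

Suppose $V_1\neq0$. If $B_1$ were reducible, there would be an invariant set $V_0\times W$ of size between $\sqrt n$ and $n/2$. So $B_1$ is irreducible, and its cycles on $V_1\setminus\{0\}$ have equal length. Since $|C|>n/2$, there is only one. Thus $\pi$ has type $(n-|V_0|,|V_0|)$.

All these types occur: take $B_1$ to be a Singer cycle, and $\pi_0$ to be trivial, a translation of $\mathbb F_p$, or a $4$-cycle in $\mathrm{AGL}_2(2)=S_4$.

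*Projective case.* Here $n=(q^d-1)/(q-1)$, and $\pi$ is induced by a semilinear map $S$. Let its field automorphism have order $f$, and write $q=q_0^f$. The linear map $S^f$ commutes with $S$, so its minimal polynomial has coefficients in $\mathbb F_{q_0}$. Hence the algebra $\mathbb F_{q_0}[S^f]$ has at most $q_0^d$ elements, and
$$\operatorname{ord}\pi\le f\,\frac{q_0^d-1}{q_0-1}.$$
If $f\ge2$, this is $O(\sqrt n\log n)$, which is impossible. So $S$ is linear.

If $S$ is irreducible, then $\pi$ lies in a regular Singer subgroup and has type $(n)$. If $S$ is reducible and $d\ge3$, some proper invariant subspace contains at least $q^{\lceil d/2\rceil-1}\ge(n/2)^{1/3}>h$ points, which is impossible.

If $S$ is reducible and $d=2$, then $\pi$ is conjugate to $v\mapsto\lambda v$ or $v\mapsto v+1$ on $\mathbb F_q\cup\{\infty\}$. In the first case the type is $(n-2,1,1)$. In the second, $q$ must be prime and the type is $(n-1,1)$. These three types do occur in the corresponding groups $\mathrm{PGL}_d(q)$. ∎

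*Proof of Theorem 1.* The cycle types in Lemma 2.5 have total probability $\kappa(n)/n+O(n^{-2})$. Any other element of a proper primitive group is not tame, or is tame and split, or has no long cycle and has order dividing a member of $\mathcal M_n$. By Lemmas 2.1, 2.2 and 2.4 and the divisor bound, these events have total probability at most
$$O(n^{-10})+n^{-4/3+o(1)}+\sum_{m\in\mathcal M_n}\frac{\tau(m)^2}{nh}\le n^{-5/4+o(1)}.\qquad∎$$

## 3. A few specified points constrain one more

The rest of the paper is independent of Section 2 and of CFSG. The only substantial group-theoretic input is Wielandt's theorem of 1934: *a $t$-transitive subgroup of $S_n$ not containing $A_n$ has $t=O(\log n)$* ([15]; see also [6, §5.5]).

Say that $G\le S_n$ is *$(k,a)$-constrained* if there are distinct points $z_1,\dots,z_k$ such that the orbit of $z_1$ under the pointwise stabiliser of $z_2,\dots,z_k$ has size at most $an$. Fix $\varepsilon=15^{-8}$.

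**Proposition 3.1.** *There are absolute constants $K\ge1$ and $0<\gamma\le1/(4K)$ such that every proper primitive group $G$ of large degree $n$ is $(k,a_k)$-constrained for some $2\le k\le K\log n$, where $a_k=\min(\varepsilon,e^{-\gamma k})$.*

*Proof.* Let $G$ be $t$-transitive but not $(t+1)$-transitive.

**Case $t=1$.** We show that $G$ is $(k,\varepsilon)$-constrained for some bounded $k$, which suffices if $\gamma$ is small. The argument uses Babai's distinguishing sets [1].

We may assume that every orbit of $G_z$ on $\Omega\setminus\{z\}$ has size greater than $\varepsilon n$, since otherwise $k=2$ works. There are at least two such orbits.

Let $\Delta(x,y)$ count the points $z$ for which $x$ and $y$ lie in different $G_z$-orbits. This is a $G$-invariant pseudometric. Its average is at least $\varepsilon n$, because every $G_z$-orbit omits at least $\varepsilon n$ points.

For $x\ne y$, the graph with edges $\{gx,gy\}$, $g\in G$, is connected by primitivity. Its minimum degree exceeds $\varepsilon n$, so its diameter is at most $3/\varepsilon$. The triangle inequality gives $\Delta(x,y)\ge\varepsilon^2n/3$.

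Fix $z_1$ and choose $j$ independent uniform points. The expected size of the orbit of $z_1$ under their pointwise stabiliser is at most $1+n(1-\varepsilon^2/3)^j$. For a suitable constant $j$ this is at most $\varepsilon n/2$. So with probability at least $1/2-j/n$, the orbit has size at most $\varepsilon n$ and $z_1$ was not chosen. Discarding repeated points finishes this case.

**Case $t\ge2$.** Put $b=\lceil64/\varepsilon\rceil$. We show that $G$ is $(k,a)$-constrained for some $k\le bt+1$, with
$$a=\max(\varepsilon2^{1-t},\,n^{-1/4}).\tag{3}$$
This suffices. Indeed, Wielandt's theorem gives $k\le K\log n$, and then $2^{1-t}\le2^{-k/(4b)}$ and $n^{-1/4}\le e^{-k/(4K)}$.

Let $X_0$ be an orbit of $G$ on $\Omega^{(t+1)}$ of density $\alpha\le1/2$. For each $T\in\Omega^{(t)}$, the points $x$ with $(x,T)\in X_0$ form an orbit of the stabiliser of $T$, of size $\alpha(n-t)$. So we may assume $\alpha>n^{-1/4}$.

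For $T\in\Omega^t$ define
$$f_T(x)=\begin{cases}1_{X_0}(x,T)-\alpha&\text{if }(x,T)\in\Omega^{(t+1)},\\0&\text{otherwise.}\end{cases}$$
Then $|f_T|\le1$, $\sum_xf_T(x)=0$, and $f_{gT}(gx)=f_T(x)$ for $g\in G$.

Choose independent uniform points $u_{i,j}$ for $i\in[t]$ and $j\in\mathbb Z/b\mathbb Z$, and let $Z$ be the set of these points. For each of the $N=b^{t-1}$ vectors $s\in(\mathbb Z/b\mathbb Z)^t$ with sum zero, put $T_s=(u_{1,s_1},\dots,u_{t,s_t})$ and $f_s=f_{T_s}$. We show that these functions are nearly orthogonal.

Distinct $s,s'$ agree in at most $t-2$ positions. Let $U$ be the tuple of entries of $T_s$ in those positions. For $x\ne y$, consider
$$\mathbb E[f_s(x)f_s(y)\mid U].$$
It vanishes if $(x,y,U)$ has a repeated entry. By $t$-transitivity it takes one common value on all other $(x,y,U)$. Since $\sum_{y\ne x}f_s(x)f_s(y)=-f_s(x)^2$, that value has modulus at most $1/(n-t)$. The same holds for $s'$. As $T_s$ and $T_{s'}$ are independent given $U$,
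$$\mathbb E\Big(\sum_xf_s(x)f_{s'}(x)\Big)^2\le n+\frac{n^2}{(n-t)^2}\le2n.$$

Let $A_{ss'}=\sum_{x\notin Z}f_s(x)f_{s'}(x)$. Since $|Z|\le bt=O(\log n)$, we have $\mathbb EA_{ss'}^2\le5n$ for $s\ne s'$. Also $0\le A_{ss}\le\alpha n$. With probability $1-o(1)$ the entries of $T_s$ are distinct, and then $A_{ss}\ge\alpha(1-\alpha)(n-t)-bt$. Hence $\mathbb EA_{ss}\ge\alpha n/4$.

Let $R$ be the maximum, over all outcomes, of the number of orbits on $\Omega\setminus Z$ of the pointwise stabiliser of $Z$. Each $f_s$ is constant on these orbits, so the Gram matrix $A$ has rank at most $R$. Cauchy–Schwarz, applied to its eigenvalues, gives $(\operatorname{tr}A)^2\le R\sum A_{ss'}^2$. Taking expectations,
$$(N\alpha n/4)^2\le R\,(N\alpha^2n^2+5N^2n).$$
Thus $1/R\le16b^{1-t}+80n^{-1/2}$, which is at most the quantity in (3). For some $Z$, the stabiliser has an orbit outside $Z$ of size at most $n/R$, as required. ∎

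## 4. Counting pairs in constrained groups

Fix $K$ as in Proposition 3.1, and put $\delta=10^{-3}$ and $L=\lceil K\delta^{-1}\log n\rceil$.

We shall erase about $\delta n/k$ values of $\sigma$, and show that many of them can be recovered from short lists. This scheme was suggested by erasure decoding and by the Levitt–Gaboriau notion of cost, but no result from those subjects is used.

### 4.1. Regular pairs

The Schreier graph of $(\pi,\sigma)$ is the multigraph on $\Omega$ with a $\pi$-edge $v\to\pi v$ and a $\sigma$-edge $v\to\sigma v$ for every $v$. The point $v$ is the *tail* of these edges.

Call $v$ *short* if its $\pi$-cycle has length at most $10L$. Call $v$ *closing* if it is joined to $\sigma v$ by an undirected walk, possibly empty, using at most $10L$ $\pi$-edges and at most eight $\sigma$-edges, all of the latter having tails less than $v$.

The pair $(\pi,\sigma)$ is *regular* if at most $\delta n$ points are short and at most $\delta n$ are closing.

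**Lemma 4.1.** *A random pair is regular with probability at least $1-e^{-c_1n}$, for an absolute constant $c_1>0$.*

*Proof.* If more than $\delta n$ points are short, then $\pi$ has at least $j=\lceil\delta n/(10L)\rceil$ cycles. By (1) this has probability at most $\exp(-(1-o(1))j\log n)$, which is exponentially small.

Now fix $\pi$ and reveal $\sigma(1),\sigma(2),\dots$ in order. For $v$ to be closing, $\sigma(v)$ must lie in an already determined set of size at most $Q=O(L^9)$. This has conditional probability at most $Q/(n-v+1)$. So any $j$ prescribed points are all closing with probability at most $Q^j/j!$. For $j=\lceil\delta n\rceil$, a union bound gives $2^nQ^j/j!\le e^{-n}$. ∎

Let $\mathcal W$ be the set of $L^5$ words
$$w=\pi^{e_5}\sigma\pi^{e_4}\sigma\pi^{e_3}\sigma\pi^{e_2}\sigma\pi^{e_1},\qquad0\le e_i<L.$$
Each $w$ defines a directed walk from any point $y$ to $wy$. Call $(y,w)$ *clean* if this walk visits no short point and none of its four $\sigma$-edges has a closing tail.

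**Lemma 4.2.** *For fixed $y$, the points $wy$ with $(y,w)$ clean are distinct. If $(\pi,\sigma)$ is regular, $w$ is fixed and $y$ is uniform, then $(y,w)$ is clean with probability at least $1-9\delta$.*

*Proof.* If two different clean walks have the same ends, their union is not a forest. So it contains a cycle, possibly of length one or two, with fewer than $10L$ $\pi$-edges and at most eight $\sigma$-edges. The cycle has a $\sigma$-edge, because its points are not short. The largest tail of a $\sigma$-edge on it is closing, a contradiction.

For the second assertion, each point of the walk is uniform. Apply a union bound to the five $\pi$-segments and the four $\sigma$-edges. ∎

**Proposition 4.3.** *Let $2\le k\le K\log n$ and $n^{-1/4}\le a\le\varepsilon$. Let $\mathcal B$ be the set of regular pairs that lie in a transitive $(k,a)$-constrained group. Then, uniformly in $k$ and $a$,*
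$$|\mathcal B|/n!^2\le e^{O(n/\log n)}\,a^{\delta n/(8k)}.$$

The proof occupies the rest of this section.

### 4.2. Erasing edges

For $D\subseteq\Omega$, define an undirected graph $\Gamma_D$ on $\Omega^{(k)}$ as follows. Join every $z$ to $\pi z$. Join $z$ to $\sigma z$ if no coordinate of $z$ lies in $D$. Write $[z]_D$ for the component of $z$. This graph depends only on $D$, $\pi$ and $\sigma|_{\Omega\setminus D}$.

Fix $(\pi,\sigma)\in\mathcal B$ and a transitive $(k,a)$-constrained group $G$ containing both. Let $X\subseteq\Omega^{(k)}$ be the $G$-orbit of a tuple witnessing the constraint. Then:

- $X$ is a union of components of every $\Gamma_D$;
- each fibre $X_y=\{z\in X:z_1=y\}$ has size $|X|/n$;
- for $z\in X$, the set $\mathcal O(z)=\{v:(v,z_2,\dots,z_k)\in X\}$ has size at most $an$.

Put $d_0=\lfloor\delta n/k\rfloor$. Choose, successively and uniformly,
$$d\in\{d_0+1,\dots,2d_0\},\qquad D\subseteq\Omega\text{ of size }d,\qquad x\in D,\qquad z\in X_x.$$
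Then $x=z_1$ is uniform on $\Omega$, and
$$\mathbb P(v\in D\mid z)\le2d_0/n\le2\delta/k\qquad\text{for }v\ne z_1.\tag{4}$$

The next lemma shows that a small union of components rarely contains $z$ or $\sigma z$, even when it is chosen with knowledge of $x$.

**Lemma 4.4.** *Let $Y=Y(D,x)\subseteq X$ be a union of components of $\Gamma_D$. For each of $u=z$ and $u=\sigma z$,*
$$\mathbb P(u\in Y)\le22\delta+\frac{n\,\mathbb E|Y|}{L^5|X|}.$$

*Proof.* Choose $w\in\mathcal W$ uniformly and independently, and apply its letters successively to $u$. The four tuples to which $\sigma$ is applied have $4k$ coordinates in all. Discard the following events.

1. The pair $(u_1,w)$ is not clean, or $x$ is short. This has probability at most $10\delta$.
2. One of the $4k$ coordinates lies in $D\setminus\{x\}$. By (4) this has probability at most $8\delta$.
3. The point $x$ is not short, and one of the $4k$ coordinates equals $x$. Each coordinate has the form $\pi^{e_i}v$, with $(v,x)$ independent of $e_i$, and at most one value of $e_i$ gives $x$. So this has probability at most $4k/L\le4\delta$.

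Outside these events $wu\in[u]_D$. So $u\in Y$ implies that $wu\in Y$ and that $(u_1,w)$ is clean.

Condition on $(D,x)$, which determines $y=u_1$. For each $w$, the tuple $wu$ is uniform on $X_{wy}$. By Lemma 4.2 these fibres are disjoint for the clean words. Hence
$$\mathbb P\big(wu\in Y,\ (y,w)\text{ clean}\mid D,x\big)=\frac1{L^5}\sum_{w:\,(y,w)\text{ clean}}\frac{|Y\cap X_{wy}|}{|X|/n}\le\frac{n|Y|}{L^5|X|}.\qquad∎$$

Put $M=\log^4n$. Given $(D,x)$, call $z\in X_x$ *good* if
$$z_2,\dots,z_k\notin D,\qquad\sigma z\in[z]_D,\qquad|[z]_D\cap X_x|\le|[z]_D|/M.$$

**Lemma 4.5.** *With probability at least $0.86$ over $(D,x)$, at least half of $X_x$ is good.*

*Proof.* Define
$$\Phi(D)=\frac1{|X|}\sum_{u\in X}\log_2|[u]_D|\in[0,\,k\log_2n],$$
and let $\varphi(j)$ be its average over sets $D$ of size $j$. Let
$$Y_1=\{u\in X:|[u]_D|\le\tfrac12|[u]_{D\setminus\{x\}}|\}.$$
This is a union of components of $\Gamma_D$. Components only grow when $x$ is removed from $D$, so $|Y_1|/|X|\le\Phi(D\setminus\{x\})-\Phi(D)$.

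Given $d$, the set $D\setminus\{x\}$ is a uniform set of size $d-1$. The expectation therefore telescopes:
$$\frac{n\,\mathbb E|Y_1|}{|X|}\le\frac n{d_0}\big(\varphi(d_0)-\varphi(2d_0)\big)\le\frac{nk\log_2n}{d_0}=O(\log^3n).$$

Let $Y_2$ be the union of the components $C\subseteq X$ of $\Gamma_D$ with $|C\cap X_x|>|C|/M$. Then $n|Y_2|/|X|\le M$.

Both bounds are $o(L^5)$. By (4) and Lemma 4.4, with probability at least $1-68\delta-o(1)\ge0.93$ we have
$$z_2,\dots,z_k\notin D,\qquad z\notin Y_1,\qquad\sigma z\notin Y_1,\qquad z\notin Y_2.$$

In that case $z$ and $\sigma z$ are adjacent in $\Gamma_{D\setminus\{x\}}$. Each of $[z]_D$ and $[\sigma z]_D$ fills more than half of their common component in that graph, so the two coincide. Thus $z$ is good. Markov's inequality completes the proof. ∎

### 4.3. Recovering erased values

Put $m=\lceil n/\log^3n\rceil$. Given specified tuples $\rho_1,\dots,\rho_m\in\Omega^{(k)}$, define
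$$W(u)=\frac{\#\{j:\rho_j\in[u]_D\}}{|[u]_D|}.$$
For $x\in D$ and $y\in\sigma D$, let $s(x,y)$ be the sum of $W(u)$ over all $u\in\Omega^{(k)}$ such that
$$u_1=x,\qquad u_2,\dots,u_k\notin D,\qquad(y,\sigma u_2,\dots,\sigma u_k)\in[u]_D.$$
Define the list
$$\Lambda(x)=\{y\in\sigma D:s(x,y)\ge m/(4n)\}.$$

The set $\sigma D$ is the complement of $\sigma(\Omega\setminus D)$. So the lists are determined by $D$, $\pi$, $\sigma|_{\Omega\setminus D}$ and the $\rho_j$. In particular, computing them requires no knowledge of $G$ or $X$.

Call $x$ *predicted* if $\sigma x\in\Lambda(x)$ and $|\Lambda(x)|\le48ad_0$.

**Lemma 4.6.** *Choose the $\rho_j$ uniformly from $X$, independently of each other and of $(D,x)$. Then $x$ is predicted with probability at least $1/2$.*

*Proof.* Fix $(D,x)$ such that the set $F$ of good tuples has size at least $|X_x|/2$. Then
$$s(x,\sigma x)\ge\sum_{u\in F}W(u)=\sum_{j=1}^m\frac{|F\cap[\rho_j]_D|}{|[\rho_j]_D|}.$$
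The last sum has independent terms, which lie in $[0,1/M]$ by the definition of a good tuple. Its mean is $\mu=m|F|/|X|\ge m/(2n)$, and its variance is at most $\mu/M$. By Chebyshev's inequality, it is less than $m/(4n)$ with probability at most $4/(M\mu)\le8/\log n$. With Lemma 4.5, this gives
$$\mathbb P(\sigma x\in\Lambda(x))\ge0.86-o(1).$$

Next we bound the size of the list. The function $W$ vanishes outside $X$. For $u\in X$, its expectation over the $\rho_j$ is $m/|X|$. If $u\in X$ contributes to $s(x,y)$, then $(y,\sigma u_2,\dots,\sigma u_k)\in X$, so $\sigma^{-1}y\in\mathcal O(u)\cap D$. By (4), and since $ad_0\ge1$,
$$\mathbb E\sum_ys(x,y)\le\frac mn\,\mathbb E|\mathcal O(z)\cap D|\le\frac mn(1+2ad_0)\le\frac{3mad_0}n.$$
Hence $\mathbb E|\Lambda(x)|\le12ad_0$, and $\mathbb P(|\Lambda(x)|>48ad_0)\le1/4$. So $x$ is predicted with probability at least $0.61-o(1)$. ∎

*Proof of Proposition 4.3.* Say that $D$ *suits* a pair $(\pi,\sigma)$ if, for some $\rho_1,\dots,\rho_m\in\Omega^{(k)}$, at least a quarter of the points of $D$ are predicted.

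For a pair in $\mathcal B$, Lemma 4.6 shows that the expected fraction of predicted points is at least $1/2$. So the random set $D$ suits that pair with probability at least $1/3$. The law of $D$ does not depend on the pair. Therefore some fixed $D$, of size $d\ge d_0+1>\delta n/k$, suits at least $|\mathcal B|/3$ pairs.

We count the pairs suited by this $D$. There are:

- $n!$ choices for $\pi$;
- $n!/d!$ choices for $\sigma|_{\Omega\setminus D}$;
- at most $n^{km}$ choices for the $\rho_j$;
- at most $2^d$ choices for the set of predicted points.

The lists are now determined. There are at most $48ad$ choices for $\sigma x$ at each predicted point, and at most $d$ at each other point of $D$. Since $48a<1$, this leaves at most $(48a)^{d/4}d^d$ choices for $\sigma|_D$.

Using $d^d/d!\le e^d$, $2e\cdot48^{1/4}<15$ and $a\le15^{-8}$, we obtain
$$\frac{|\mathcal B|}{n!^2}\le3n^{km}\big(15a^{1/4}\big)^d\le3n^{km}a^{d/8}\le3n^{km}a^{\delta n/(8k)}.$$
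Finally $km\log n=O(n/\log n)$. ∎

## 5. Proof of Theorem 2

Imprimitive groups are handled as in [5]. Suppose there are $N_b$ partitions of $\Omega$ into $b$ equal blocks, where $1<b<n$. A random pair preserves a given one with probability $N_b^{-2}$. By (2), the probability of lying in a common transitive imprimitive group is at most $\sum_bN_b^{-1}\le n2^{-n/4}$.

By Proposition 3.1, every proper primitive group is $(k,a_k)$-constrained for some $2\le k\le K\log n$. We have $n^{-1/4}\le a_k\le\varepsilon$ because $\gamma\le1/(4K)$, and also $a_k^{1/k}\le e^{-\gamma}$. Lemma 4.1 and Proposition 4.3 give
$$P_2(n)\le e^{-c_1n}+K\log n\cdot\exp\Big(-\frac{\gamma\delta n}8+O\Big(\frac n{\log n}\Big)\Big).$$
Adding the two bounds proves the theorem. ∎
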